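\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\real}{{\rm Re}}
\newcommand{\pd}{\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Deforming the graph of a multivalued harmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The 2-valued form $z^{1/2}dz$ is singular at the origin, but its graph in $T^*\bC$ is a smooth parabola. In this paper we establish the same phenomenon for branched harmonic functions on a Riemannian manifold. We then obtain a short proof of Donaldson's deformation theorem \cite{D} by deforming the graph instead of the branch set.

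Let $(M,g)$ be a closed Riemannian $n$-manifold and $\Sigma$ a closed, co-oriented submanifold of codimension 2. There is no loss in taking $M$ connected and $\Sigma$ non-empty. Let $\chi$ be a homomorphism from $\pi_1(M\setminus\Sigma)$ to the isometry group of $\bR$ which sends each meridian of $\Sigma$ to a reflection. It determines a flat bundle of affine lines $E_+$ over $M\setminus\Sigma$, modelled on a flat line bundle $E$. Near $\Sigma$ the centres of the reflections form a parallel section of $E_+$, which identifies $E_+$ with $E$.

Exactly one harmonic section $\phi$ of $E_+$ has $d\phi\in L^2$. If $z$ is a complex normal co-ordinate along $\Sigma$ and $r=|z|$, then
\begin{equation}\label{expA}
\phi=\real(\bA z^{1/2})+O(r^{3/2}),
\end{equation}
and when $\bA$ is identically zero
\begin{equation}\label{expB}
\phi=\real(\bB z^{3/2})+O(r^{5/2}).
\end{equation}
(These facts are reproved in Section 2.) The coefficients $\bA(\Sigma,g,\chi)$ and $\bB(\Sigma,g,\chi)$ are sections of complex line bundles over $\Sigma$. Only their zeros will matter to us.

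Write $\cM$ for the space of metrics and $\cS$ for the space of submanifolds, with their $C^\infty$ topologies, and $R$ for the space of representations $\chi$. When $\Sigma$ is close to $\Sigma_0$, the complement of a fixed tube about $\Sigma_0$ is a deformation retract of both $M\setminus\Sigma$ and $M\setminus\Sigma_0$, so we can use the same space $R$ for both. Any homeomorphism of $M$ which is near the identity and takes $\Sigma_0$ to $\Sigma$ induces this identification.

\begin{thm}[Donaldson]\label{main}
Let $(\Sigma_0,g_0,\chi_0)$ be a triple for which $\bA$ is identically zero and $\bB$ has no zeros. Then $(g_0,\chi_0)$ has a neighbourhood $\cU\subset\cM\times R$, and $\Sigma_0$ has a neighbourhood $\cV\subset\cS$, such that for every $(g,\chi)\in\cU$ the equation $\bA(\Sigma,g,\chi)=0$ has exactly one solution $\Sigma\in\cV$.
\end{thm}

The idea of our proof is as follows. The hypotheses on $\bA$ and $\bB$ imply that the graph of $\pm d\phi$ closes up to a \emph{smooth} immersed Lagrangian submanifold $\tM$ of $T^*M$, invariant under multiplication by $-1$ in the fibres. For nearby invariant Lagrangians, harmonicity is a single second order equation, with smooth coefficients, for an odd function on the fixed closed manifold $\tM$. The branch set is not an unknown: it is read off afterwards from the fixed points of the involution. The linearised equation degenerates along the fixed set like the Grushin operator $\Delta_y+|y|^2\Delta_t$. The symmetry forces the nonlinear equation to degenerate in just the same way, so no derivatives are lost and the ordinary implicit function theorem applies.

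\medskip

Here is how the argument relates to earlier work.
\begin{enumerate}
\item Donaldson \cite{D} studies $\bA$ as a function of $\Sigma$. Its derivative involves an operator of Dirichlet-to-Neumann type which loses regularity, and the theorem is obtained from Nash--Moser theory \cite{H}.

\item Sun \cite{S} recently gave a proof by the implicit function theorem in Banach spaces, which also allows metrics of finite differentiability. He works in weighted edge Sobolev spaces, on which he constructs the coefficient maps $\bA,\bB$ and right inverses to them. He moves $\Sigma$ by diffeomorphisms which are smoothed tangentially at scale $r$ and preserve the normal structure, and he uses a Littlewood--Paley argument in the estimates. None of these constructions is needed below. We share with \cite{S} the use of a parameter trick, in the style of Angenent \cite{A}, to see that the new branch set is smooth.

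\item Our equation is a global form of the partial Legendre transform. In flat $\bR^3$, the transform $f(y,t)$ of a harmonic function in two of its variables satisfies $\Delta_yf=\det{\rm Hess}f$, and the linearisation at $f=\real(y_1+iy_2)^3$ is $\Delta_y+36|y|^2\pd_t^2$. This Grushin structure was found by Koch, Petrosyan and Shi \cite{KPS} in the Signorini problem, and was combined with the implicit function theorem by Koch, R\"uland and Shi \cite{KRS}. Such transforms have been applied to branch sets by Krummel \cite{K} and by Li, Parise and Zhang \cite{LPZ}. Those papers concern the local regularity of a given solution.

\item The global scheme is modelled on McLean's deformation theory for special Lagrangian submanifolds \cite{M}, and writing a second order equation as the vanishing of a form on a Lagrangian is an idea of Lychagin \cite{L}. The graph of $d\phi$ is the spectral curve when $n=2$. In general it was proposed in \cite{D}, and used by He \cite{He}, as the first approximation to a branched special Lagrangian.
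\end{enumerate}

We quote no result from these papers. Apart from textbook facts about Sobolev spaces and elliptic equations, we use only Borel's lemma, Weinstein's Lagrangian neighbourhood theorem and the implicit function theorem.

\section{Analysis foundations}

\subsection{Co-ordinates on the double cover}

Let $p:\tM\to M$ be the double cover defined by $E$, branched along $\Sigma$, and let $\tau$ be its involution. Sections of $E$ are functions on $\tM$ which are odd under $\tau$, and we also write $\Sigma$ for the fixed set of $\tau$. Co-ordinates $(z,t)\in\bC\times\bR^{n-2}$ on $M$, with $\Sigma=\{z=0\}$, give co-ordinates $(y,t)$ on $\tM$ by
$$ z=w^2,\qquad w=y_1+iy_2 . $$
So $r=|y|^2$ and $\tau(y,t)=(-y,t)$. Different choices of $z$ need not give smoothly compatible charts, and for the moment $\tM$ is only a topological manifold. We write $L^2_k$ for Sobolev spaces and take $\Delta_g={\rm div}\,{\rm grad}$.

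A section $u$ of $E$ changes sign around each circle $|z|={\rm const}$, so $\int u^2d\theta\le4\int(\pd_\theta u)^2d\theta$. Together with the Poincar\'e inequality away from $\Sigma$, this gives
\begin{equation}\label{hardy}
\|u/r\|_{L^2(M)}\le C\|du\|_{L^2(M)},
\end{equation}
where $r$ is extended as a positive function on $M\setminus\Sigma$. Cutting off, we see that the sections vanishing near $\Sigma$ are dense in $L^2_1(E)$. By the Riesz theorem, $\Delta_gu=\rho$ then has a unique solution $u\in L^2_1(E)$ for each $\rho\in L^2(E)$. Let $\psi$ be a smooth section of $E_+$ which is parallel near $\Sigma$. Taking $\rho=-\Delta_g\psi$ gives the existence and uniqueness of $\phi=\psi+u$, and shows that $d\phi$ is the component of $d\psi$ orthogonal to $dL^2_1(E)$.

Our first task is to choose $z$ well. We use $g$ also for the complex bilinear form on cotangent vectors. In a Fermi chart we have, along $\Sigma$,
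\begin{equation}\label{fermi}
g(dz,dz)=0,\qquad g(dz,d\bar z)=2,\qquad g(dz,dt_j)=0 ,
\end{equation}
and this remains true if $z$ is changed by $O(r^2)$.

\begin{lem}\label{coords}
Near any point of $\Sigma$, the co-ordinate $z$ of a Fermi chart can be changed by $O(r^2)$ so that $g(dz,dz)=zh$ for a smooth function $h$. For a sequence of pairs $(g_i,\Sigma_i)$ converging in $C^\infty$, the charts and the functions $h$ can be chosen to converge in $C^\infty$.
\end{lem}

Suppose that $g(dz,dz)-zh=O(r^k)$, as holds for $k=1$ with $h=0$. The Taylor term of degree $k$ in $z,\bar z$ has the form $c(t)\bar z^k+zq$. Replace
$$ z\ \mbox{ by }\ z-\frac{c(t)\,\bar z^{k+1}}{4(k+1)},\qquad h\ \mbox{ by }\ h+q . $$
Since $g(dz,d\bar z)=2+O(r)$, this changes $g(dz,dz)$ by $-c\bar z^k+O(r^{k+1})$, and the error becomes $O(r^{k+1})$. Summing the corrections by Borel's lemma, we get smooth $z$ and $h$ for which the error vanishes to infinite order on $\Sigma$. Its quotient by $z$ is then smooth and can be added to $h$. For a convergent sequence each correction converges, and the cut-offs in Borel's construction can be chosen independent of $i$. This gives the last statement. \done

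We call these charts, and the corresponding charts on $\tM$, \emph{good}. (The condition says that the complexified hypersurface $z=0$ is formally characteristic, as in the ramified Cauchy problem \cite{Ham}.) The identities
$$ 4|y|^2\pd_z=2\bar w\pd_w,\qquad 4|y|^2\pd_z\pd_{\bar z}=\tfrac14\Delta_y,\qquad
4|y|^2z\,\pd_z^2=|y|^2\pd_w^2-\bar w\pd_w $$
show that in a good chart the operator
$$ P=4|y|^2\Delta_g $$
has smooth coefficients in $(y,t)$. Its symbol is comparable with $|\xi_y|^2+|y|^2|\xi_t|^2$. Using (\ref{fermi}), and making a linear change in $t$, we have
\begin{equation}\label{P}
P=\Delta_y+|y|^2\Delta_t+\sum_D e_D\,D ,
\end{equation}
where $D$ runs over the operators $\pd_{y_a}\pd_{y_b}$, $y_a\pd_{y_b}\pd_{t_i}$, $y_ay_b\pd_{t_i}\pd_{t_j}$, $\pd_{y_a}$, $\pd_{t_i}$, and the $e_D$ are smooth functions vanishing at the origin.

\subsection{Regularity}

\begin{prop}\label{reg}
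In a good chart, let $u$ be a section of $E\otimes\bR^m$ which is smooth off $\Sigma$ and lies in $L^2_1$ on $M$. Suppose that off $\Sigma$
$$ \Delta_gu+Tu=\rho, $$
where $T$ is a first order operator with matrix coefficients smooth in $(z,t)$, and $|y|^2\rho$ is smooth in $(y,t)$. Then $u$ is smooth in $(y,t)$. If $\rho=0$, each $C^l$ norm of $u(y,t)$ on a smaller chart is at most $C\|u\|_{L^2}$, with $C$ uniform along sequences for which $g$, $h$ and $T$ converge in $C^\infty$.
\end{prop}

By the density noted above, the equation holds weakly against all compactly supported $L^2_1$ sections. Since $|y|^2\rho$ is smooth and odd, $\rho$ and all its $t$-derivatives are $O(r^{-1/2})$ and so lie in $L^2$. Translations in $t$ preserve $\Sigma$ and $E$, so the usual energy estimate for difference quotients can be applied repeatedly in these directions. It shows that every derivative $\pd_t^Iu$ is locally in $L^2_1$ on $M$.

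Now pass to the variables $(y,t)$. The Dirichlet integral in the $z$-plane is conformally invariant, and $dy_1dy_2$ is a multiple of $r^{-1}$ times the area form of that plane. So, by (\ref{hardy}), every $\pd_t^Iu$ is also locally in $L^2_1$ as a function of $(y,t)$. The operator $Q=P+4|y|^2T+\Delta_t$ has smooth coefficients and a scalar, \emph{elliptic} symbol, and
$$ Qu=4|y|^2\rho+\Delta_tu . $$
This holds weakly across $y=0$, because a submanifold of codimension 2 has zero capacity.

Suppose that all the $\pd_t^Iu$ are locally in $L^2_l$. Differentiating the equation expresses $Q\pd_t^Iu$ as the sum of a smooth function, $\Delta_t\pd_t^Iu$, and second order operators applied to the $\pd_t^Ju$ with $|J|<|I|$. By elliptic regularity and induction on $|I|$, all the $\pd_t^Iu$ are locally in $L^2_{l+1}$. Thus $u$ is smooth. Each step comes with an estimate, and starting from the Caccioppoli inequality these give the stated bounds. \done

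In particular $\phi$ is a smooth odd function of $(y,t)$. Its linear Taylor term in $y$ is $\real(\bA w)$, which gives (\ref{expA}), and $\bA=0$ precisely when $d\phi$ is bounded on $M$. In that case put $t=0$ in the equation $P\phi=0$ and take the terms linear in $y$. By (\ref{P}) the cubic Taylor term of $\phi$ is harmonic in $y$, so it has the form $\real(\bB w^3)$. This gives (\ref{expB}). Neither formula is affected by changing $z$ by $O(r^2)$.

\subsection{The Grushin estimate}

The next estimate is classical \cite{G}. Norms are $L^2$ norms in the variables $(y,t)$.

\begin{lem}\label{model}
For smooth functions $u$ supported sufficiently near the origin,
$$ \|\nabla u\|+\|\nabla_y^2u\|+\big\||y|\nabla_y\nabla_tu\big\|+\big\||y|^2\nabla_t^2u\big\|\le C\|Pu\| . $$
\end{lem}

The coefficients $e_D$ in (\ref{P}) are small near the origin, so it is enough to treat $P_0=\Delta_y+|y|^2\Delta_t$. For a function $v$ on $\bR^2$ and $\kappa\ge0$, expanding $\int|\nabla v+\kappa yv|^2\ge0$ gives
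$$ \int|\nabla v|^2+\kappa^2|y|^2|v|^2\ \ge\ 2\kappa\int|v|^2 . $$
Taking the Fourier transform in $t$, we deduce that $2\|\nabla_tu\|\le\|P_0u\|$. Integration by parts gives
$$ \|P_0u\|^2=\|\nabla_y^2u\|^2+2\big\||y|\nabla_y\nabla_tu\big\|^2+\big\||y|^2\nabla_t^2u\big\|^2-4\|\nabla_tu\|^2 . $$
Finally $\|\nabla_yu\|\le C\|\nabla_y^2u\|$, since the support is bounded. \done

\section{Global theory}

\subsection{The Lagrangian immersion}

Let $\pi:T^*M\to M$ be the projection, $\lambda=\sum\xi_idx_i$ the canonical 1-form, $\omega=d\lambda$, and $\sigma(x,\xi)=(x,-\xi)$. If $\bA=0$ then $d\phi$ tends to zero at $\Sigma$, so it defines a continuous map
$$ \iota:\tM\to T^*M,\qquad \pi\iota=p,\qquad \iota\tau=\sigma\iota . $$

\begin{prop}\label{imm}
If $\bA=0$ then $\iota$ is smooth in every good chart. It is an immersion if and only if $\bB$ has no zeros.
\end{prop}

Let $u$ be the vector of partial derivatives of $\phi$ in the real co-ordinates of a good chart on $M$. Since $\phi(y,t)$ is smooth and $O(|y|^3)$, we have $|u|=O(r^{1/2})$ and $|\nabla u|=O(r^{-1/2})$ on $M$. Thus $u\in L^2_1$. Differentiating $\Delta_g\phi=0$ gives a system $\Delta_gu+Tu=0$, so $u$ is smooth in $(y,t)$ by Proposition \ref{reg}.

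Off $\Sigma$ the map $\iota$ is an immersion because $p$ is. Along $\Sigma$ its derivative takes the vectors $\pd_{t_j}$ to a basis of $T\Sigma$ and the vectors $\pd_{y_a}$ to vertical vectors. The formulae $\pd_z\phi=\frac34\bB w+O(|y|^3)$ and $\pd_t\phi=O(|y|^3)$ show that these vertical vectors are independent exactly where $\bB\ne0$. \done

From now on $\tM$ and $\iota$ refer to the triple $(\Sigma_0,g_0,\chi_0)$ of Theorem \ref{main}. Since $\iota$ is an immersion in each good chart, these charts are compatible with each other and with the smooth structure off $\Sigma_0$. So $\tM$ is a closed smooth manifold, and $\iota$ is a Lagrangian immersion.

A representation $\chi$ near $\chi_0$ has the same linear part $E$. If $\psi$ is a section of its affine bundle $E_+$ which is parallel near $\Sigma_0$, then $d\psi$ is a closed odd 1-form on $\tM$. Its class $c(\chi)\in H^1(\tM;\bR)$ depends only on $\chi$, and does so continuously. The closed $E$-valued 1-forms on $M\setminus\Sigma_0$ representing the restriction of $c(\chi)$ are exactly the derivatives of sections of $E_+$. In particular $[\iota^*\lambda]=c(\chi_0)$. We fix smooth closed odd forms $\eta_\chi$ representing $c(\chi)-c(\chi_0)$ and depending linearly on this class.

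Weinstein's theorem \cite{W} states that a Lagrangian immersion of a closed manifold extends to a symplectic local diffeomorphism on a neighbourhood of the zero section of its cotangent bundle. Let $W$ be such an extension of $\iota$. We can arrange that $W\hat\tau=\sigma W$, where $\hat\tau$ is the lift of $\tau$ to $T^*\tM$ followed by $-1$ in the fibres. Indeed, in the usual proof a $\sigma$-invariant metric gives an invariant Lagrangian complement and an equivariant exponential map. The symplectic forms and the radial primitive in Moser's argument all change sign under $\hat\tau$, so Moser's vector field is invariant.

For a small closed 1-form $\eta$ on $\tM$ we get a Lagrangian immersion $\iota_\eta=W\circ\eta$, and $\iota_\eta\tau=\sigma\iota_\eta$ when $\eta$ is odd. The difference between $W^*\lambda$ and the canonical 1-form of $T^*\tM$ is closed, so
\begin{equation}\label{class}
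[\iota_\eta^*\lambda]=c(\chi_0)+[\eta].
\end{equation}

\subsection{The equation}

A metric $g$ defines an $(n-1)$-form $\beta_g$ on $T^*M$, whose value at $\xi$ is $\pi^*(*\xi)$. Put $\Omega_g=d\beta_g$. The pull-back of $\Omega_g$ to the graph of a 1-form $\alpha$ is $d{*\alpha}$. We have $\sigma^*\Omega_g=-\Omega_g$, and each term of $\Omega_g$ contains at most one $d\xi_i$. Hence
\begin{equation}\label{vert}
\Omega_g \mbox{ vanishes whenever two of its arguments are vertical.}
\end{equation}
Fix a $\tau$-invariant volume form $\nu$ on $\tM$ and define the function $F(g,\eta)$ by
$$ \iota_\eta^*\Omega_g=F(g,\eta)\,\nu . $$
(If $M$ is not orientable, $\beta_g$, $\Omega_g$ and $\nu$ are twisted by the orientation bundle of $M$, which pulls back to that of $\tM$. Nothing else changes.) At each point $F$ is a smooth function of the 1-jet of $\eta$, and $F(g_0,0)=0$. For all small $\eta$ we have
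\begin{equation}\label{equiv}
F(g,-\tau^*\eta)=-\tau^*F(g,\eta),
\end{equation}
so $F$ is odd when $\eta$ is. The next two propositions show that our problem is locally equivalent to the equation $F=0$.

\begin{prop}\label{down}
Let $\eta$ be a closed odd 1-form of class $C^3$ which is small in $C^2$, represents $c(\chi)-c(\chi_0)$ and satisfies $F(g,\eta)=0$. Suppose that $\eta$ restricts to a smooth section of $T^*\tM|_{\Sigma_0}$. Then $\Sigma=\pi\iota_\eta(\Sigma_0)$ is a smooth submanifold and $\bA(\Sigma,g,\chi)=0$.
\end{prop}

The map $\pi\iota_\eta$ is $\tau$-invariant, so it equals $\Phi\circ p$ for a continuous map $\Phi:M\to M$. In a good chart it is $(w^2,t)+e(y,t)$, where $e$ is even in $y$ and has $C^2$ norm at most some small $\epsilon$. Then $|\nabla_ye|\le C\epsilon|y|$, so the first derivatives of $e$ with respect to $(z,t)$ are $O(\epsilon)$. Thus $\Phi$ is close to the identity in the Lipschitz norm. It is therefore a bi-Lipschitz homeomorphism, and a $C^3$ diffeomorphism off $\Sigma_0$. On $\Sigma_0$ it is smooth and $C^1$-close to the inclusion, so $\Sigma$ is a smooth submanifold.

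It follows that, over $M\setminus\Sigma$, the map $\iota_\eta$ parametrises the graph of an $E$-valued 1-form $\alpha$. This form is closed because $\iota_\eta$ is Lagrangian, and co-closed because $F=0$. By (\ref{class}) it is the derivative of a section of the affine bundle defined by $\chi$. Since $\tM$ is compact, $\alpha$ is bounded. So this section is the harmonic section $\phi$, and $\bA=0$. \done

\begin{prop}\label{up}
Suppose that $(\Sigma_i,g_i,\chi_i)\to(\Sigma_0,g_0,\chi_0)$ and $\bA(\Sigma_i,g_i,\chi_i)=0$. Then for large $i$ there are smooth odd functions $f_i$ on $\tM$, tending to zero in $C^\infty$, such that the forms $\eta_i=\eta_{\chi_i}+df_i$ satisfy $F(g_i,\eta_i)=0$ and $\Sigma_i=\pi\iota_{\eta_i}(\Sigma_0)$.
\end{prop}

Let $\phi_i$ and $\iota_i:\tM_i\to T^*M$ belong to the $i$th triple. Choose diffeomorphisms $\Phi_i$ of $M$ which take $\Sigma_0$ to $\Sigma_i$ and tend to the identity in $C^\infty$. They lift to equivariant homeomorphisms $\widetilde\Phi_i:\tM\to\tM_i$. The description of $d\phi$ as an orthogonal projection shows that $\Phi_i^*d\phi_i\to d\phi_0$ in $L^2$, and hence smoothly on compact sets away from $\Sigma_0$. Near $\Sigma_0$ choose convergent good charts, by Lemma \ref{coords}. The estimate of Proposition \ref{reg}, applied to the system in the proof of Proposition \ref{imm}, bounds the maps $\iota_i(y,t)$ in every $C^l$. So $\iota_i\to\iota$ smoothly in each chart, and $\iota_i\widetilde\Phi_i\to\iota$ uniformly. In particular $\iota_i$ is an immersion for large $i$.

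Using the local inverse of $W$ near each point of the zero section, we can now write $\iota_i=Wj_i$ for equivariant Lagrangian immersions $j_i:\tM_i\to T^*\tM$, which converge smoothly in each chart to the zero section. The projection of $j_i$ to $\tM$ is a local diffeomorphism, hence a covering. It is uniformly close to the homeomorphism $\widetilde\Phi_i^{-1}$, hence homotopic to it, so it is a diffeomorphism. Thus the image of $j_i$ is the graph of a closed odd form $\eta_i$, with $\eta_i\to0$ in $C^\infty$. Since $\phi_i$ is harmonic, $F(g_i,\eta_i)=0$, and the fixed set projects to $\Sigma_i$. By (\ref{class}) the form $\eta_i-\eta_{\chi_i}$ is exact, and we take $f_i$ to be its odd primitive. \done

\section{The derivative and the function spaces}

\subsection{Calculation of the derivative}

Let $\cX$ be the space of smooth vector fields on $\tM$ whose values along $\Sigma_0$ lie in the $(-1)$-eigenspace of $d\tau$. In a good chart it is generated, over the smooth functions, by the $\pd_{y_a}$ and $y_a\pd_{t_j}$. Divide the second order coefficients of a linear operator into blocks $a^{yy},a^{yt},a^{tt}$. We say that the operator has \emph{Grushin type} if
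\begin{equation}\label{type}
a^{yt}=O(|y|),\qquad a^{tt}=O(|y|^2)
\end{equation}
in each good chart. Equivalently, its symbol is a sum of products of two elements of $\cX$. So the condition is preserved by diffeomorphisms commuting with $\tau$.

\begin{prop}\label{deriv}
Let $\cL_{g,\eta}$ be the linearisation of $f\mapsto F(g,\eta+df)$ at $f=0$.
\begin{enumerate}
\item The operator $\cL=\cL_{g_0,0}$ is given by $(\cL u)\,\nu=d{*du}$, with $*$ pulled back from $(M,g_0)$. So in a good chart $\cL$ is $P$ times a smooth positive function.
\item For every $g$ and every small smooth odd $\eta$, the operator $\cL_{g,\eta}$ has Grushin type.
\end{enumerate}
\end{prop}

For the first item it suffices to calculate off $\Sigma_0$. Let $Y$ be the derivative of $\iota_{s\,du}$ at $s=0$. Since $W$ is symplectic, $\iota^*(Y\hook\omega)=du$. Write $Y$ as the sum of a vector tangent to the image of $\iota$ and a vertical vector $v\in T^*M$. As $\iota^*\omega$ and $\iota^*\Omega_{g_0}$ vanish, the tangential part contributes nothing to the expressions
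$$ \iota^*(Y\hook\omega)=v,\qquad \iota^*(Y\hook\Omega_{g_0})=*v . $$
Thus $v=du$. Since $\Omega_{g_0}$ is closed, the variation of its pull-back is $d\iota^*(Y\hook\Omega_{g_0})=d{*du}$.

The second item is the central point of the proof. By (\ref{equiv}) the operator $\cL_{g,\eta}$ commutes with $\tau$, so $a^{yt}$ is odd in $y$ and $a^{tt}$ is even. We therefore only have to show that $a^{tt}$ vanishes at each point $q\in\Sigma_0$. The map $\pi\iota_\eta$ is even in $y$, so at $q$ both $\pd_{y_1}\iota_\eta$ and $\pd_{y_2}\iota_\eta$ are vertical. Changing the derivatives $\pd_{t_i}\pd_{t_j}f$ at $q$, with the rest of the 2-jet of $f$ fixed, does not alter these two vectors. By (\ref{vert}), $F$ remains zero at $q$ under any such change. Hence $a^{tt}(q)=0$. \done

\subsection{Function spaces}

Write $\|\ \|_k$ for the ordinary $L^2_k$ norm on $\tM$, and $L^2_{k,-}$ for the subspace of odd functions. Fix a finite set of generators $X_a$ of $\cX$, and let $\cH_k\subset L^2_{k+1}$ be the completion of the smooth odd functions in the norm
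$$ \|f\|_{\cH_k}=\|f\|_{k+1}+\sum_{a,b}\|X_aX_bf\|_k . $$
Away from $\Sigma_0$ this is the $L^2_{k+2}$ norm. In a good chart it is equivalent to the sum of the $L^2_{k+1}$ norm and the $L^2$ norms of
\begin{equation}\label{norm}
\nabla_y^2\pd^If,\qquad |y|\nabla_y\nabla_t\pd^If,\qquad |y|^2\nabla_t^2\pd^If\qquad(|I|\le k),
\end{equation}
because all the commutators involved have order at most $k+1$. Here $\pd^I$ is any partial derivative in $(y,t)$. We take $k\ge n+3$ throughout. Then $L^2_{k+1}\subset C^l$ for $l\le k/2+2$, and in particular $\cH_k\subset C^4$.

\begin{prop}\label{smooth}
Let $G(f)=G(q,df,\nabla df)$ be a second order operator on $\tM$, smooth in its arguments and defined for $|df|$ less than some constant. Suppose that at each smooth odd $f$ the function $G(f)$ is odd and the linearisation has Grushin type. Then $G$ is a smooth map from the corresponding open set in $\cH_k$ to $L^2_{k,-}$. For a smooth finite-dimensional family of such operators the map is jointly smooth. The map and its derivative also vary continuously with $G$ in the $C^\infty$ topology.
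\end{prop}

We have to show that, in each chart and for each $|I|\le k$, the map $f\mapsto\pd^IG(f)$ is smooth into $L^2$. By the chain rule $\pd^IG(f)$ is a sum of terms
$$ b(q,\pd f,\pd^2f)\,\pd^{J_1}f\cdots\pd^{J_m}f,\qquad |J_i|\ge2,\qquad \sum(|J_i|-2)\le k , $$
with $b$ smooth. At most one factor has $|J_i|>k/2+2$, and the others are controlled in $C^0$. So each term with all $|J_i|\le k+1$ defines a smooth map from $L^2_{k+1}$ to $L^2$.

The remaining terms occur when $|I|=k$, and their sum is $\sum a^{ij}(f)\,\pd_i\pd_j\pd^If$, where the $a^{ij}(f)$ are the coefficients of the linearisation. Away from $\Sigma_0$ there is nothing more to prove. In a good chart, $f\mapsto a^{ij}(f)$ is a smooth map from $C^4$ to $C^2$. For odd $f$ its values lie in the closed subspace defined by (\ref{type}). On this subspace $a^{yt}/|y|$ and $a^{tt}/|y|^2$ are bounded linear maps to $L^\infty$, by Taylor's theorem. So the sum is a combination of the expressions (\ref{norm}), with coefficients in $L^\infty$ depending smoothly on $f$. The same formulae give the statements about dependence on $G$. \done

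\begin{prop}\label{iso}
The operator $\cL:\cH_k\to L^2_{k,-}$ is an isomorphism.
\end{prop}

Let $f$ be smooth and odd. Take a partition of unity made of functions $\gamma$ supported either away from $\Sigma_0$, where $\cL$ is elliptic, or in good charts small enough for Lemma \ref{model}. In the latter case apply the lemma to $\pd^I(\gamma f)$, for $|I|\le k$. The difference
$$ P\pd^I(\gamma f)-\pd^I(\gamma Pf) $$
consists of derivatives of $f$ of order at most $k$ and of terms $X\pd^Jf$ with $X\in\cX$ and $|J|\le k$. Indeed, each term of order $k+1$ either contains a $y$-derivative or has a coefficient containing $a^{yt}$, $a^{tt}$ or a first derivative of $a^{tt}$, and these all vanish at $y=0$. Summing, we get
$$ \|f\|_{\cH_k}\le C\Big(\|\cL f\|_k+\sum_a\|X_af\|_k+\|f\|_k\Big). $$
Integrating by parts once gives $\|X_af\|_k^2\le C\|f\|_{\cH_k}\|f\|_k$. We also have $\|f\|_k\le\epsilon\|f\|_{k+1}+C_\epsilon\|f\|_0$ for any $\epsilon>0$. Hence
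$$ \|f\|_{\cH_k}\le C(\|\cL f\|_k+\|f\|_0). $$
By (\ref{hardy}),
$$ \|f\|_0^2\le C\int_M|df|^2=-\frac C2\int_{\tM}f\,\cL f\ \nu , $$
so $\|f\|_0\le C\|\cL f\|_0$. Thus $\cL$ is injective with closed image.

If $v$ is smooth and odd, the equation $\cL u=v$ reads $\Delta_{g_0}u=\rho$ on $M$, where $|y|^2\rho$ is smooth in good charts and $\rho=O(r^{-1/2})$ is in $L^2$. There is a solution $u\in L^2_1(E)$, and it is smooth on $\tM$ by Proposition \ref{reg}. So the image is also dense. \done

\section{Proof of Theorem \ref{main}}

Fix $k=n+3$ and consider the equation
\begin{equation}\label{eqn}
F(g,\eta_\chi+df)=0,\qquad f\in\cH_k .
\end{equation}
By Propositions \ref{deriv}, \ref{smooth} and \ref{iso}, the implicit function theorem applies at $(g_0,\chi_0,0)$. For $(g,\chi)$ in a neighbourhood $\cU$ it gives a solution $f(g,\chi)$, unique in a fixed ball about zero and continuous in $(g,\chi)$. Shrinking $\cU$, we can suppose that the linearisation at this solution is invertible, and that $\eta=\eta_\chi+df$ is as small as Proposition \ref{down} requires.

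To apply that proposition we must check that $df$ is smooth along $\Sigma_0$. Fix $(g,\chi)$, let $f$ be the solution, and write $G(u)=F(g,\eta_\chi+du)$. Given a good chart, choose a smooth family of diffeomorphisms $\Theta_s$ of $\tM$, for small $s\in\bR^{n-2}$, with $\Theta_0$ the identity, which commute with $\tau$ and equal $(y,t)\mapsto(y,t+s)$ near the origin of the chart. They act on $\cH_k$ with uniformly bounded norm. As smooth functions are dense, $s\mapsto\Theta_s^*f$ is a continuous map into $\cH_k$. The operators
$$ G_s=\Theta_s^*\circ G\circ(\Theta_s^*)^{-1} $$
form a smooth family satisfying the hypotheses of Proposition \ref{smooth}, and $G_s(\Theta_s^*f)=0$. By the implicit function theorem at $(0,f)$, the solutions of $G_s(u)=0$ near $f$ form a single smooth family, which must be $\Theta_s^*f$. Evaluating the derivative at the origin, we see that $df(0,s)$ is a smooth function of $s$, as required.

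Proposition \ref{down} now gives, for each $(g,\chi)\in\cU$, a smooth submanifold
$$ \Sigma(g,\chi)=\pi\iota_\eta(\Sigma_0) $$
for which $\bA=0$. For any $l>k$ we can also solve (\ref{eqn}) in $\cH_l$, on a smaller neighbourhood of $(g_0,\chi_0)$, and by uniqueness we get the same solution. Therefore $\Sigma(g,\chi)\to\Sigma_0$ in the $C^\infty$ topology as $(g,\chi)\to(g_0,\chi_0)$.

We claim that, after shrinking $\cU$, there is a neighbourhood $\cV$ of $\Sigma_0$ such that any solution of $\bA(\Sigma,g,\chi)=0$ with $(g,\chi)\in\cU$ and $\Sigma\in\cV$ equals $\Sigma(g,\chi)$. Otherwise, since the topologies are metrisable, there would be a sequence of solutions $(\Sigma_i,g_i,\chi_i)$ converging to $(\Sigma_0,g_0,\chi_0)$ with $\Sigma_i\ne\Sigma(g_i,\chi_i)$. Proposition \ref{up} gives solutions $f_i$ of (\ref{eqn}) which tend to zero in $\cH_k$. So $f_i=f(g_i,\chi_i)$ and $\Sigma_i=\Sigma(g_i,\chi_i)$ for large $i$, a contradiction.

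Finally, shrink $\cU$ once more so that $\Sigma(g,\chi)\in\cV$ for all $(g,\chi)\in\cU$. This proves Theorem \ref{main}. \done

\noindent{\bf Remarks}
\begin{enumerate}
\item In the proof of Proposition \ref{up} the maps $\iota_i$ are immersions for large $i$. So, for $\cU$ small enough, $\bB$ has no zeros on $\Sigma(g,\chi)$.
\item If $(g,\chi)$ varies in a smooth finite-dimensional family in $\cU$, we can adjoin the parameters of the family to $s$ in the argument above. It follows that the submanifolds $\Sigma(g,\chi)$ form a smooth family.
\end{enumerate}

\end{document}
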